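# Collapsing alpha complexes onto triangulations of submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The alpha complex of a dense sample of a closed submanifold of $\mathbb R^d$ is homotopy equivalent to the submanifold. We show that, if the sample is generic and not excessively clustered, the alpha complex collapses simplicially onto a subcomplex *homeomorphic* to it. This holds in every dimension and codimension, allows noise, and covers essentially all scales between the sampling radius and the reach. The points are neither weighted nor moved, and slivers are permitted. The proof moves the manifold instead, and then collapses the Delaunay complex towards it along a generalized discrete Morse gradient. We deduce the same conclusion for Čech and Vietoris–Rips complexes, with no hypothesis on genericity or clustering. We also prove the conjecture of Attali and Lieutier that closed smooth submanifolds are nicely triangulable.

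## 1 Introduction

### 1.1 Motivation

Suppose that a finite set $X\subset\mathbb R^d$ samples a closed submanifold $M$. At suitable scales $r$, the alpha complex $\mathcal A_r(X)$, the Čech complex $\check C_r(X)$ and the Vietoris–Rips complex $\mathrm{VR}_r(X)$ have the homotopy type of $M$ [NSW08, Lat01]. They are usually not manifolds, and their dimension can far exceed that of $M$. One would like to thin them by simplicial collapses until a triangulation of $M$ remains.

It is not evident that the alpha complex even contains such a triangulation. The natural candidate is the *restricted Delaunay complex*, whose simplices are dual to the Voronoi faces that meet $M$. It triangulates curves and surfaces [AB99]. In dimension three it can fail to be homeomorphic, or even homotopy equivalent, to $M$, however dense and evenly spaced the sample is [Oud08]. The cause is the presence of *slivers*: nearly degenerate simplices whose dual faces can be almost tangent to $M$. The established remedies weight or move the points, and so change the Delaunay triangulation.

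This leaves the following problem. *Does the alpha complex of the given sample collapse onto a triangulation of $M$?* Attali, Clémot, Dornelas and Lieutier [ACDL25] proved this for surfaces in $\mathbb R^3$. They also proved it for hypersurfaces, assuming that the simplices make small angles with $M$, which slivers can violate. For Čech and Rips complexes, Attali and Lieutier [AL15] proved it for "nicely triangulable" shapes. Their examples are affine spaces, the 2-sphere, the flat torus and surfaces $C^{1,1}$-diffeomorphic to the last two, and they conjectured that all compact smooth submanifolds qualify.

### 1.2 Contributions

Throughout, $M\subset\mathbb R^d$ is a compact $C^2$ submanifold without boundary, of dimension $1\le m<d$ and reach at least $\tau$. We write $A^{\oplus r}$ for the closed $r$-neighbourhood of $A$. For $0\le\delta\le\varepsilon$, a finite set $X$ is an *$(\varepsilon,\delta)$-sample* of $M$ if
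$$X\subset M^{\oplus\delta}\subset X^{\oplus\varepsilon}.$$
For instance, a set within Hausdorff distance $\eta$ of $M$ is a $(2\eta,\eta)$-sample. We say that $X$ is in *general position* if every subset of $X$ lying on a sphere of radius less than $\tau$ is affinely independent.

**Theorem A.** *For each $d$ there is a constant $C$ with the following property. Let $0<\theta\le1$, and let $X$ be an $(\varepsilon,\delta)$-sample of $M$ in general position, with at most $N$ points in any ball of radius $\varepsilon$. If $\varepsilon\le(\theta/2N)^{C}\tau$, then the Delaunay complex of $X$ has a subcomplex $T$ such that:*

1. *$T$ is a combinatorial manifold, and there is a homeomorphism $|T|\to M$ that moves no point by more than $4\varepsilon$;*
2. *$\mathcal A_r(X)\searrow T$ for every $r\in[(1+\theta)\varepsilon,\ \tau-2\varepsilon]$.*

Since $N$ may be as large as a fixed power of $\tau/\varepsilon$, the theorem covers generic nets and random samples (Section 7.2). The range of scales is essentially optimal. For a fine regular polygon inscribed in a circle of radius $\tau$, the complex has no edges at $r=(1-\theta)\varepsilon$ and is contractible at $r=\tau$.

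For Čech complexes, both extra hypotheses on $X$ disappear.

**Theorem B.** *For each $d$ there is a constant $C$ with the following property. Let $0<\theta\le 1$, and let $X$ be any $(\varepsilon,\delta)$-sample of $M$ with $\varepsilon\le(\theta/2)^C\tau$. Then there is a combinatorial manifold $T$ homeomorphic to $M$ such that $\check C_r(X)\searrow T$ for every $r\in[(1+\theta)\varepsilon,\ \tau-2\varepsilon]$.*

This strengthens Latschev's theorem [Lat01] for finite metric spaces.

**Corollary C.** *Let $M$ be a closed connected smooth Riemannian manifold of positive dimension. There is $r_*>0$ such that the following holds. If $Z$ is a finite metric space with $d_{GH}(Z,M)<\eta\le r_*/10$, then there is a triangulation $T$ of $M$ with $\mathrm{VR}_r(Z)\searrow T$ for every $r\in[10\eta,r_*]$.*

Theorem B does not pass through the conjecture of Attali and Lieutier, but one of our lemmas also leads to a proof of it. We prove nice triangulability in the following explicit form.

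**Theorem D.** *There is $\eta_0=\eta_0(d)>0$ such that, for every $M$ and all sufficiently small $\rho>0$, there are a simplicial complex $T$, a homeomorphism $h:|T|\to M$, and a finite compact cover $\{C_v\}$ of $M$ with nerve $T$, satisfying:*

1. *$h(\sigma)\subset\bigcup_{v\in\sigma}C_v$ for every $\sigma\in T$;*
2. *$h$ maps the closed star of each vertex $v$ into the open ball of radius $\rho$ about $h(v)$;*
3. *$M\cap(\operatorname{Conv}C_v)^{\oplus\eta_0\rho}$ lies in the image of the open star of $v$.*

Our starting point is an idea of Natarajan, Chaplin, Brown and Jimenez [NCBJ24]. They collapse a chromatic Delaunay triangulation onto the subcomplex dual to the Voronoi faces that meet a certain hyperplane. Their Morse function is the squared distance from a circumcentre to that hyperplane. We replace the hyperplane by a curved manifold, which raises two difficulties.

First, a curved slice of the Voronoi diagram need not be dual to a triangulation. It is dual to one if the manifold stays away from the low-dimensional Voronoi faces by a large multiple of its own curvature, in units where $\varepsilon=1$. Pushing the manifold off a face with a small bump creates about as much curvature as clearance. In Section 3 we overcome this with random perturbations at $d+1$ widely separated scales. Section 4 shows that the perturbed manifold $M'$ yields a triangulation.

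Second, the distance to $M'$ is not convex on Voronoi faces. In Section 5 we add a large multiple of it to the squared distance to $X$. The sum is convex on each face near the sample, and it defines a generalized discrete Morse function with no critical simplices outside the triangulation. Section 6 proves Theorems A and B, Section 7 proves Corollary C, and Appendix A proves Theorem D.

These are existence results. The collapses are constructed from $M$, and the constants depend on the ambient dimension and are not optimized.

### 1.3 Related Work

Edelsbrunner and Shah [ES97] showed that the restricted Delaunay complex triangulates $M$ when the Voronoi faces meet $M$ in closed balls of the expected dimensions. For surfaces in $\mathbb R^3$, explicit sampling conditions far better than ours are known, with no bound on clustering; see [ACDL25, She26, Kho26]. Counterexamples in higher dimensions appear in [CDR05, Oud08, BDGM18]. Positive results there rely on sliver removal [CDEFT00], through weights or perturbations of the points [CDR05, BG14, BDG18, AL22].

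Bauer and Edelsbrunner [BE17] proved that Čech complexes collapse onto alpha complexes. The use of Karush–Kuhn–Tucker multipliers to describe gradient intervals comes from their paper and from [NCBJ24]. Vertical collapses towards a hypersurface are the method of [ACDL25]. Collapsing a nerve by sweeping its sets appears in [AL15, ALS19], and our passage from Rips to Čech complexes follows Attali, Lieutier and Salinas [ALS13].

Keeping a manifold away from a low-dimensional skeleton in order to triangulate it is Whitney's idea [Whi57]. He moves the ambient complex, which in our problem is fixed. The Lovász local lemma has been used to perturb Delaunay triangulations [BDG15], and perturbation in stages is familiar from Donaldson's quantitative transversality [Don96]. The main new ingredient here is Theorem 3.1, in which the ratio of clearance to curvature is arbitrarily large.

## 2 Preliminaries

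This section fixes notation and collects the facts we need about reach, samples and collapses.

### 2.1 Notation

We put $n=d-m$, write $d_A$ for the distance function of a set $A$, and write $B(x,r)$ for a closed ball. A *$k$-flat* is a $k$-dimensional affine subspace. The letters $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. Numbered constants also depend only on $d$, but are fixed.

For $x\in\mathbb R^d$, let $S(x)$ be the set of points of $X$ nearest to $x$. The *Voronoi face* of a non-empty set $\sigma\subset X$ is $V_\sigma=\{x:\sigma\subset S(x)\}$. Then
$$\mathcal A_r(X)=\{\sigma: V_\sigma\cap X^{\oplus r}\neq\emptyset\},\qquad \check C_r(X)=\Big\{\sigma:\bigcap_{p\in\sigma}B(p,r)\ne\emptyset\Big\}.$$
The Delaunay complex is $\mathcal A_\infty(X)$, and $\mathrm{VR}_r$ consists of the sets of diameter at most $2r$. We abbreviate $\sigma\cup\{q\}$ and $\sigma\setminus\{q\}$ to $\sigma+q$ and $\sigma-q$.

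### 2.2 Reach and Samples

By [Fed59, Theorem 4.18], $M$ has reach at least $\tau$ if and only if
$$\operatorname{dist}(y-a,\,T_aM)\le\frac{|y-a|^2}{2\tau}\qquad\text{for all }a,y\in M.\tag{1}$$
In particular, if $\nu$ is a unit normal at $a$, then the open ball of radius $\tau$ about $a+\tau\nu$ misses $M$. Where $0<d_M<\tau$, the function $d_M$ is $C^1$, and its gradient is the unit vector pointing away from the nearest point [Fed59, Theorem 4.8].

We also use the standard local description of $M$ (see [NSW08, BLW19] for the underlying estimates). Take coordinates $(u,v)\in T_aM\oplus(T_aM)^\perp$ centred at $a\in M$. Then $M\cap\{|u|,|v|\le\tau/10\}$ is the graph of a $C^2$ map $f$ on $\{|u|\le\tau/10\}$, with
$$|f(u)|\le|u|^2/\tau,\qquad\|Df(u)\|\le2|u|/\tau,\qquad\|D^2f(u)\|\le2/\tau.\tag{2}$$

**Lemma 2.1.** *Let $x=a+t\nu$, where $\nu$ is a unit normal at $a\in M$ and $0\le t\le\tau/2$. For every $y\in\mathbb R^d$,*
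$$d_M(y)\ge d_M(x)+\langle\nu,y-x\rangle-|y-x|^2/\tau.\tag{3}$$
*Consequently, for every $p$, the function $y\mapsto|y-p|^2+\frac\tau2d_M(y)$ is strictly convex on each convex subset of $M^{\oplus\tau/2}$.*

*Proof.* Put $o=a+\tau\nu$ and $R=\tau-t$. Then $d_M(y)\ge\tau-|y-o|$, and
$$|y-o|\le\frac{|y-o|^2+R^2}{2R}=R-\langle\nu,y-x\rangle+\frac{|y-x|^2}{2R}.$$
This gives (3). It follows that at each $x\in M^{\oplus\tau/2}$ the stated function has a supporting affine function, which it exceeds by at least $|y-x|^2/2$. ∎

**Lemma 2.2.** *Let $X$ be an $(\varepsilon,\delta)$-sample of $M$, let $0<\theta\le1$, and suppose $\varepsilon<\theta\tau/4$.*

1. *If $d_X(x)>\varepsilon$, then $d_M(x)\ge\delta+d_X(x)-\varepsilon$.*
2. *If $(1+\theta)\varepsilon\le d_X(x)\le\tau-2\varepsilon$, then $x\notin\operatorname{Conv}S(x)$.*

*Proof.* Part 1 follows from $d_X(x)\le\varepsilon+\max(0,d_M(x)-\delta)$.

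For part 2, put $\rho=d_X(x)$ and $t=d_M(x)$, so that $\delta+\rho-\varepsilon\le t\le\rho+\delta<\tau$. Write $x=a+t\nu$ with $a$ the nearest point of $M$, and put $o=a+\tau\nu$. Every $q\in X$ satisfies $|q-o|\ge\tau-\delta$. If $x=\sum\lambda_qq$ is a convex combination of $S(x)$, then
$$(\tau-\delta)^2\le\sum\lambda_q|q-o|^2=\rho^2+(\tau-t)^2\le\rho^2+(\tau-\delta-\rho+\varepsilon)^2 .$$
Since $\delta\le\varepsilon$, this gives $\rho^2\ge(\rho-\varepsilon)(2\tau-\varepsilon-\rho)$, and hence $\rho^2-\tau\rho+\tau\varepsilon>0$. But this convex quadratic is negative at both $(1+\theta)\varepsilon$ and $\tau-2\varepsilon$. ∎

### 2.3 Generalized Discrete Morse Theory

We use the following form of the collapsing theorem of discrete Morse theory.

**Lemma 2.3 (Collapsing Lemma).** *Let $K'\subset K$ be finite simplicial complexes. Suppose $K\setminus K'$ is partitioned into classes, and $H:K\setminus K'\to\mathbb R$ is constant on each class. Assume:*

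1. *if $\sigma\subset\sigma'$ then $H(\sigma)\le H(\sigma')$, with equality only when $\sigma$ and $\sigma'$ lie in the same class;*
2. *for each class there is a vertex $q$ such that $\sigma+q$ and $\sigma-q$ belong to the class whenever $\sigma$ does.*

*Then $K\searrow K'$.*

*Proof.* Take a class on which $H$ is largest, and a maximal simplex $\sigma$ in it. Then $q\in\sigma$. By (1), any coface $\sigma'$ of $\sigma-q$ lies in the class. So does $\sigma'+q\supset\sigma$, whence $\sigma'+q=\sigma$. Thus $\sigma-q$ is a free face of $\sigma$. Removing this pair preserves the hypotheses, and we conclude by induction. ∎

An interval $[\alpha,\beta]=\{\sigma:\alpha\subset\sigma\subset\beta\}$ with $\emptyset\ne\alpha\subsetneq\beta$ satisfies condition 2 with any $q\in\beta\setminus\alpha$.

**Theorem 2.4 (Bauer–Edelsbrunner [BE17]).** *Let $Y\subset\mathbb R^d$ be finite. Suppose that every subset of at most $d+1$ points is affinely independent, and that no other point of $Y$ lies on its smallest circumsphere. Then $\check C_r(Y)\searrow\mathcal A_r(Y)$ for all $r$.*

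This hypothesis can be achieved by an arbitrarily small perturbation, and it implies general position in our sense.

### 2.4 The Local Lemma

The Lovász local lemma [AS16, Chapter 5] concerns finitely many events, each determined by some of a family of independent random variables. Suppose each event has probability at most $p$ and shares a variable with at most $\Delta$ others. If $ep(\Delta+1)\le1$, then with positive probability none of the events occurs.

## 3 Moving a Manifold off a Family of Obstacles

Put $D=4\sqrt d$. An *obstacle* is a non-empty compact convex set of dimension at most $n-1$ and diameter at most $D$. The goal of this section is the following theorem.

**Theorem 3.1.** *There are constants $C_0,C_1\ge1$ with the following property. Let $Q\ge2$, and let $\mathcal Y$ be a finite family of obstacles, at most $Q$ of which meet any unit ball. Suppose $M$ has reach at least $1/\kappa$, where $Q^{C_1}\kappa\le1$. Then there is a diffeomorphism $\Phi$ of $\mathbb R^d$ such that:*

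1. *$\Phi$ moves no point by more than $Q^{C_1}\kappa$;*
2. *$\Phi(M)$ has reach at least $1/(C_0\kappa)$;*
3. *every obstacle in $\mathcal Y$ is at distance greater than $Q\kappa$ from $\Phi(M)$.*

The essential point is that $C_0$ does not depend on $Q$. We perturb $M$ in stages, at decreasing scales. After each stage, the obstacles that remain too close are locally confined near flats of one dimension less than before.

### 3.1 The Stages of the Construction

Choose an *anchor* $a_Y\in Y$ for each $Y\in\mathcal Y$, and put $w=2(d+1)D$. Define scales
$$L_{-1}=Q,\qquad L_k=L_{k-1}^{C_2}\quad(0\le k\le d),$$
where the large constant $C_2$ will be chosen in Section 3.3. Set $C_1=2C_2^{d+1}$, so that $\kappa L_d^2=Q^{C_1}\kappa\le1$.

Starting from $M_d=M$, we will define $M_{k-1}=\Psi_k^{-1}(M_k)$ for $k=d,\dots,0$. Here $\Psi_k=\mathrm{id}+g_k$, where $g_k$ is smooth and
$$|g_k|\le\tfrac12\kappa L_k^2,\qquad\|Dg_k\|\le\kappa L_k\le\tfrac12,\qquad\|D^2g_k\|\le\kappa.\tag{4}$$
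Each $\Psi_k^{-1}$ is then a $2$-bi-Lipschitz diffeomorphism with second derivative at most $8\kappa$. A composite $\Phi$ of at most $d+1$ such maps is $C$-bi-Lipschitz with second derivative at most $C\kappa$. By Taylor's formula and (1),
$$\operatorname{dist}\big(\Phi(y)-\Phi(a),\,D\Phi(a)T_aM\big)\le C\kappa|\Phi(y)-\Phi(a)|^2\qquad(a,y\in M).$$
Hence every $M_k$ has reach at least $1/(C_0\kappa)$, with $C_0$ independent of $Q$ and $C_2$.

Call an obstacle *$k$-active* if it lies within distance $\kappa L_k^2$ of $M_k$. We will maintain the following property.

> $(I_k)$ In every ball of radius $L_k$, the anchors of the $k$-active obstacles lie within distance $w$ of some $k$-flat.

Property $(I_d)$ is trivial. A $(-1)$-flat is empty, so $(I_{-1})$ says that every obstacle is at distance greater than $\kappa Q^2$ from $M_{-1}$. The total displacement is at most $\sum_k\kappa L_k^2/2\le\kappa L_d^2$. It therefore suffices to pass from $(I_k)$ to $(I_{k-1})$.

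Fix $k$, assume $(I_k)$, and write $L=L_k$ and $\ell=L_{k-1}$. The notation $\ell^{O(1)}$ stands for a quantity bounded by $\ell^C$, with $C$ independent of $C_2$. Since $\ell\ge Q\ge2$, it absorbs constants and powers of $Q$.

### 3.2 A Random Perturbation

Let $\mathcal Z\subset\mathbb R^d$ be a maximal $L/16$-separated set. Fix a smooth function $\chi$ that equals $1$ on $B(0,1/8)$ and vanishes outside $B(0,1/4)$. For $z\in\mathcal Z$, choose $v_z$ uniformly from the unit ball of $\mathbb R^d$, and $W_z$ uniformly from the Frobenius unit ball of $d\times d$ matrices, all independently. Put
$$g(x)=c_0\kappa\sum_{z\in\mathcal Z}\chi\Big(\frac{x-z}L\Big)\big(L^2v_z+L\,W_z(x-z)\big),\qquad\Psi=\mathrm{id}+g .$$
The supports have bounded overlap, so (4) holds for every outcome if the constant $c_0>0$ is small.

A *cluster* is a tuple $(Y_0,\dots,Y_k)$ of $k$-active obstacles whose anchors lie in a ball of radius $\ell$ and span a $k$-simplex with all heights greater than $w$. For $k=0$ it is simply a $0$-active obstacle. A cluster *survives* if each $Y_j$ contains a point $y_j$ with
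$$d_{M_k}(\Psi(y_j))\le2\kappa\ell^2 .$$
For large $C_2$, the obstacles of a cluster lie in $B(a_{Y_0},L/16)$, and hence in $B(z,L/8)$ for some $z\in\mathcal Z$.

**Lemma 3.2.** *If no cluster survives, then $M_{k-1}=\Psi^{-1}(M_k)$ satisfies $(I_{k-1})$.*

*Proof.* Since $\Psi$ is $2$-Lipschitz, a $(k-1)$-active obstacle contains a point $y$ with $d_{M_k}(\Psi(y))\le2\kappa\ell^2$. Such an obstacle is also $k$-active, because $2\kappa\ell^2+\kappa L^2/2\le\kappa L^2$.

Suppose that the anchors of the $(k-1)$-active obstacles in some ball of radius $\ell$ are not within $w$ of any $(k-1)$-flat. Choose $k+1$ of them spanning a simplex of maximal volume. Each vertex is then an anchor farthest from the affine hull of the opposite facet, so all heights exceed $w$. This gives a surviving cluster. (For $k=0$, take any one anchor.) ∎

**Lemma 3.3.** *A given cluster survives with probability at most $\ell^{O(1)}L^{-k-2}$.*

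*Proof.* Choose $b\in M_k$ within distance $1$ of $Y_0$. Let $\pi$ be the orthogonal projection onto the $n$-dimensional normal space of $M_k$ at $b$, and put
$$F(y)=\pi\big(y-b+g(y)\big).$$
If the cluster survives, then the points $\Psi(y_j)$ and their nearest points on $M_k$ are within $C\ell$ of $b$. By (1), there is a constant $C_3\ge1$ such that
$$|F(y_j)|\le t:=C_3\kappa\ell^2\qquad(0\le j\le k).\tag{5}$$
We first bound the probability of such inequalities at fixed points, and then discretize the obstacles.

*Fixed points.* Fix arbitrary $y_j\in Y_j$. We claim that
$$\Pr\big[\,|F(y_j)|\le2t\text{ for all }j\,\big]\le C\Big(\frac t{\kappa L^2}\Big)^n\Big(\frac t{\kappa L}\Big)^{nk}=\ell^{O(1)}L^{-(k+2)n}.\tag{6}$$

Let $\beta_0,\dots,\beta_k$ be the barycentric coordinates of the simplex of anchors, extended to $\mathbb R^d$ by orthogonal projection. Their gradients have norm at most $1/w$. So the matrix $(\beta_i(y_j))$ differs from the identity by at most $D/w$ in each entry, and by at most $1/2$ in operator norm. Let $\alpha_j$ be the distance from $y_j$ to the affine hull of $y_0,\dots,y_{j-1}$. Comparing the volumes of the two simplices gives
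$$\alpha_1\cdots\alpha_k\ge2^{-k-1}w^k\ge\tfrac12 .$$

Choose $z\in\mathcal Z$ such that the cluster lies in $B(z,L/8)$, and condition on all variables except $v=v_z$ and $W=W_z$. Then
$$F(y_j)=c_0\kappa\big(L^2\pi v+L\,\pi W(y_j-z)\big)+\text{const}_j .$$
Let $e_1,\dots,e_k$ be the Gram–Schmidt orthonormalization of the vectors $y_j-y_0$. The vector $(\pi We_j)_j\in\mathbb R^{nk}$ is an orthogonal projection of $W$, so it has density at most $C$. The vector $(\pi W(y_j-y_0))_j$ is its image under a triangular map of determinant $(\alpha_1\cdots\alpha_k)^n$, so it too has density at most $C$.

Hence the event that $|F(y_j)-F(y_0)|\le4t$ for all $j$, which depends only on $W$, has probability at most $C(t/\kappa L)^{nk}$. Given $W$, the event $|F(y_0)|\le2t$ has probability at most $C(t/\kappa L^2)^n$. This proves (6).

*Discretization.* Consider the norm
$$\|x\|_*=|x|+\frac{|\pi x|}{\kappa L}.$$
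By (4), $|F(y)-F(y')|\le\kappa L\|y-y'\|_*$. Moving a point by $1/L$ in this norm therefore changes $F$ by at most $\kappa\le t$. An obstacle lies in an $(n-1)$-flat, so any subset of it with $*$-diameter $R$ contains a $1/L$-net of at most $(1+2RL)^{n-1}$ points.

The set $\{y\in Y_0:|\pi(y-b)|\le t+\kappa L^2\}$ has $*$-diameter at most $CL$. Fix a $1/L$-net $\mathcal N_0$ in it, of size at most $(CL^2)^{n-1}$. For $y_0'\in\mathcal N_0$ and $j\ge1$, the set
$$\{y\in Y_j:|\pi(y-y_0')|\le3t+\kappa L(2\ell+2D)\}$$
has $*$-diameter at most $C\ell$. Fix a $1/L$-net $\mathcal N_j(y_0')$ in it, of size at most $(C\ell L)^{n-1}$. None of these nets is random.

Suppose (5) holds. By the bound on $|g|$, the point $y_0$ lies in the first set, so some $y_0'\in\mathcal N_0$ has $|F(y_0')|\le2t$. By the bound on $\|Dg\|$, each $y_j$ with $j\ge1$ lies in the second set, so some $y_j'\in\mathcal N_j(y_0')$ has $|F(y_j')|\le2t$. There are at most $\ell^{O(1)}L^{(k+2)(n-1)}$ possible tuples $(y_0',\dots,y_k')$. Summing (6) over them proves the lemma. ∎

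### 3.3 Proof of Theorem 3.1

Whether a cluster survives depends only on the variables indexed by points of $\mathcal Z$ within $L/2$ of its first anchor. If two clusters share a variable, their first anchors are therefore within distance $L$.

By $(I_k)$, the anchors of $k$-active obstacles in a ball of radius $L$ are covered by $CL^k$ unit balls. So there are at most $CQL^k$ such obstacles. Each is the first member of at most $(CQ\ell^d)^k$ clusters. A cluster thus shares variables with at most $\Delta=\ell^{O(1)}L^k$ others.

With $p$ as in Lemma 3.3, we have $ep(\Delta+1)\le\ell^{O(1)}L^{-2}$. This is at most $1$ when $L=\ell^{C_2}$ and $C_2$ is large enough in terms of $d$. By the local lemma, there is an outcome in which no cluster survives. We take it as $g_k$, and Lemma 3.2 gives $(I_{k-1})$. ∎

## 4 Slicing the Voronoi Diagram

In this section we show that a manifold which avoids the faces of dimension less than $n$ cuts a Voronoi diagram in the same way as a flat does. We then apply Theorem 3.1 to construct the triangulation.

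### 4.1 Slicing a Single Polytope

Let $P$ be a convex $d$-polytope of diameter at most $D$. Suppose $\tau\ge100D$ and $0<s\le D$, and put $s'=3s+21D^2/\tau$. We say that $M$ is *$s$-clear* of $P$ if:

* every face of $P$ of dimension less than $n$ is at distance greater than $s'$ from $M$;
* at each point of $P\cap M^{\oplus s'}$, the normals of the facets containing that point are linearly independent.

We count $P$ as one of its faces. A flat is *transverse* to a face if it misses the face, or if their direction spaces together span $\mathbb R^d$.

**Lemma 4.1 (Slicing Lemma).** *Suppose $M$ is $s$-clear of $P$, and some face $F$ of $P$ is within distance $s$ of $M$. Then $F$ meets $M$. Moreover, there are an $m$-flat $\Pi$ transverse to all faces of $P$, and a homeomorphism $P\cap\Pi\to P\cap M$ that maps $G\cap\Pi$ onto $G\cap M$ for every face $G$.*

*Proof.* Choose $y\in F$ with $d_M(y)\le s$, and use the coordinates of (2) at its nearest point $a\in M$. Then $P\subset B(a,2D)$. For $t\in[0,1]$ and a normal vector $b$ with $|b|\le2s$, let $\Gamma(t,b)$ be the graph of $tf+b$. We have $P\cap M=P\cap\Gamma(1,0)$, and $y\in\Gamma(1,b_0)$ for some $b_0$ with $|b_0|\le2d_M(y)$. Put $\Pi=\Gamma(0,0)$.

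*Transversality.* Let $\Sigma$ be the union of the faces of dimension less than $n$. Let $\Pi'$ be the tangent flat of some $\Gamma(t,b)$ at a point of $P$. We claim that $\Pi'$ is at distance greater than $s$ from $\Sigma$. If $(u,v)\in\Pi'$ were within $s$ of $\Sigma$, then $|u|\le3D$, and $(u,v)$ would be within $2D$ of the point of tangency. By (2),
$$|v-f(u)|\le2s+(4+8+9)D^2/\tau .$$
This would put $\Sigma$ within $s'$ of $M$, which proves the claim.

It follows that $\Pi'$ is transverse to every face $G$. Otherwise $\Pi'$ meets $G$, and $\Pi'\cap\operatorname{Aff}G$ has codimension at most $n-1$ in $\operatorname{Aff}G$. A vertex of the polytope $\Pi'\cap G$ would then lie in a face of dimension at most $n-1$.

*Isotopy.* Let $f_t$ be either of the families $tf$ or $f+tb_0$, for $t\in[0,1]$. Let $\phi_i\ge0$ be the facet inequalities of $P$, and put $\gamma_i(u,t)=\phi_i(u,f_t(u))$. The set $E=\{(u,t):\gamma_i\ge0\text{ for all }i\}$ is compact. Consider the linear system
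$$\langle\nabla_u\gamma_i,\xi\rangle-\gamma_i\zeta_i=-\partial_t\gamma_i\qquad\text{for all }i,\tag{7}$$
in the unknowns $\xi\in T_aM$ and $\zeta_i\in\mathbb R$.

At a point of $E$, the gradients $\nabla_u\gamma_i$ with $\gamma_i=0$ are linearly independent. This follows from transversality and the independence of the facet normals. Each remaining equation has its own unknown $\zeta_i$ with a non-zero coefficient. So (7) has full row rank on $E$, and its solution of least norm is a $C^1$ function near $E$.

Along a solution of $\dot u=\xi(u,t)$ we have $\dot\gamma_i=\zeta_i\gamma_i$. Each $\gamma_i$ therefore remains zero or remains positive, and the flow exists on $E$ for the whole time interval, in both directions. It gives face-preserving homeomorphisms between the slices of $P$ by the graphs of the $f_t$. The first family yields the required homeomorphism. The second carries $y$ to a point of $F\cap M$. ∎

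The isotopy is an elementary case of Thom's first isotopy lemma. Since $\Pi$ is transverse to all faces, each non-empty $G\cap\Pi$ is a polytope of dimension $\dim G-n$, whose relative interior is $\Pi\cap\operatorname{relint}G$.

### 4.2 The Dual Triangulation

The next lemma is a version of the closed ball theorem of [ES97]. For use in the appendix, we allow weighted Voronoi diagrams, with $S(x)=\{p:x\in V_p\}$. The *dual block* $\sigma^*$ of a simplex $\sigma\in T$ is the subcomplex of the barycentric subdivision spanned by the barycentres of the simplices containing $\sigma$.

**Lemma 4.2.** *Suppose $S(x)$ is affinely independent for every $x\in M$. Suppose also that each cell $V_p$ meeting $M$ coincides, in a neighbourhood of $M$, with a polytope $P_p\subset V_p$ of which $M$ is $s$-clear. Then*
$$T=\{\sigma:V_\sigma\cap M\neq\emptyset\}$$
*is a combinatorial $m$-manifold, and there is a homeomorphism $\varphi:M\to|T|$ that maps each $V_\sigma\cap M$ onto $\sigma^*$.*

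*Proof.* Near $x\in M\cap V_p$, the polytope $P_p$ is defined by linearly independent inequalities indexed by $S(x)-p$. The faces of $P_p$ that meet $M$ are therefore the sets $V_\sigma\cap P_p$ with $p\in\sigma\in T$. Such a face has codimension $\dim\sigma$, and its relative interior meets $M$ exactly where $S(x)=\sigma$.

By Lemma 4.1, there is a homeomorphism $e_\sigma$ from the unit ball of dimension $m-\dim\sigma$ onto $V_\sigma\cap M$. It maps the boundary sphere onto $\bigcup_{\sigma'\supsetneq\sigma}V_{\sigma'}\cap M$. Correspondingly, $\sigma^*$ is the cone from the barycentre $b_\sigma$ over $\bigcup_{\sigma'\supsetneq\sigma}(\sigma')^*$. We send each $0$-dimensional cell to its barycentre, and extend by induction on dimension:
$$\varphi(e_\sigma(tz))=(1-t)\,b_\sigma+t\,\varphi(e_\sigma(z)),\qquad|z|=1,\ 0\le t\le1.\tag{8}$$
This defines a continuous bijection between compact Hausdorff spaces, hence a homeomorphism. Finally, the link of $p$ in $T$ is dual to the boundary complex of the $m$-polytope $P_p\cap\Pi$, so it is a polytopal sphere. ∎

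**Proposition 4.3.** *There is a constant $C_4$ with the following property. Let $X$ be a $(1,\delta)$-sample of $M$ in general position, with at most $N$ points in any unit ball. Suppose $\omega:=(2N)^{C_4}/\tau\le1/4$, and put $\tau'=\tau/C_0$. Then there is a diffeomorphism $\Phi$ of $\mathbb R^d$, moving no point by more than $\omega$, such that $M'=\Phi(M)$ has reach at least $\tau'$ and:*

1. *every Voronoi face within distance $18/\tau'$ of $M'$ meets $M'$;*
2. *the conclusions of Lemma 4.2 hold for $M'$ and $T=\{\sigma:V_\sigma\cap M'\ne\emptyset\}$.*

*Proof.* Put $P_p=V_p\cap(p+[-2,2]^d)$, which has diameter at most $D$. Each facet of $P_p$ comes from the cube or from a point of $X$ within distance $D$ of $p$. So $P_p$ has at most $CN$ facets and at most $(CN)^d$ faces. A unit ball meets at most $CN$ of these polytopes.

Apply Theorem 3.1 with $\kappa=1/\tau$, taking as obstacles all faces of the $P_p$ of dimension less than $n$. We may take $Q=(2N)^C$, large enough that also $Q\ge100D^2C_0$. Define $C_4$ by $Q^{C_1}=(2N)^{C_4}$. Then $\tau'\ge100D$. For $s=18/\tau'$ we have
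$$s'=3s+21D^2/\tau'\le Q\kappa\le\tfrac14 .$$

A point of $V_p$ within $s'$ of $M'$ is at distance at most $3/2$ from $p$. It therefore lies in the interior of the cube, and its set of nearest points is affinely independent. Hence $M'$ is $s$-clear of every $P_p$. Lemmas 4.1 and 4.2, applied to $M'$, give the two conclusions. ∎

## 5 Morse Theoretic Structure of the Penalized Radius Function

We now construct the gradients that drive the collapse. Throughout this section $X$ is in general position. Call $r\in(0,\tau)$ *regular* if it is not the radius of the smallest circumsphere of an affinely independent subset of $X$. All but finitely many $r$ are regular.

### 5.1 The Gradient Intervals

Let $r$ be regular. Let $U$ be a continuous function such that $d_X^2+U$ is strictly convex on each set $V_p\cap B(p,r)$. For $\sigma\in\mathcal A_r(X)$, let $x_\sigma$ be the unique minimizer of $d_X^2+U$ on the compact convex set $V_\sigma\cap X^{\oplus r}$, and let $H(\sigma)$ be the minimum. The *class* of a point $x$ is $\{\sigma:x_\sigma=x\}$. Since minimizers are unique, $H$ and these classes satisfy condition 1 of the Collapsing Lemma.

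**Proposition 5.1.** *Suppose that the class of $x$ is non-empty and that $U$ is $C^1$ near $x$. Then there are unique real numbers $\lambda_q$, for $q\in S(x)$, such that*
$$\nabla U(x)+2\sum_q\lambda_q(x-q)=0,\qquad\sum_q\lambda_q\ge1,\qquad\sum_q\lambda_q=1\ \text{ if }d_X(x)<r.\tag{9}$$
*The class of $x$ is the interval $[\operatorname{Front}(x),S(x)]$, where $\operatorname{Front}(x)=\{q:\lambda_q>0\}$.*

*Proof.* Let $p\in\sigma\subset S(x)$. The point $x_\sigma$ minimizes $|y-p|^2+U(y)$ subject to $|y-p|^2\le r^2$ and to the affine constraints $|y-p|^2-|y-q|^2\le0$ for $q\in X-p$, with equality for $q\in\sigma$.

The gradients of the constraints that are active at $x$ are $2(q-p)$ for $q\in S(x)-p$, together with $2(x-p)$ if $d_X(x)=r$. They are linearly independent. Indeed, $S(x)$ is affinely independent, and regularity gives $x\notin\operatorname{Aff}S(x)$ when $d_X(x)=r$. The Karush–Kuhn–Tucker conditions are therefore necessary for $x=x_\sigma$. They are sufficient because the objective is convex on the convex feasible set. They read
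$$\nabla U(x)+2(1+\beta)(x-p)+2\sum_{q\in S(x)-p}\mu_q(q-p)=0,$$
where $\mu_q\ge0$ for $q\notin\sigma$, and $\beta\ge0$ vanishes unless $d_X(x)=r$.

Substitute $\lambda_q=-\mu_q$ and $\lambda_p=1+\beta+\sum\mu_q$. We find that $x=x_\sigma$ if and only if (9) has a solution with $\lambda_q\le0$ for all $q\notin\sigma$. System (9) does not involve $\sigma$, and by the same independence it has at most one solution. Hence $x_\sigma=x$ exactly when $\operatorname{Front}(x)\subset\sigma\subset S(x)$. ∎

In particular, the class of $x$ satisfies condition 2 of the Collapsing Lemma unless all the $\lambda_q$ are positive.

### 5.2 Collapsing towards the Perturbed Manifold

**Proposition 5.2.** *In the setting of Proposition 4.3, let $0<\theta\le1$, and suppose that $\omega\le\theta/8$ and $\tau'\ge18/\theta$. Then $\mathcal A_{1+\theta}(X)\searrow T$.*

*Proof.* Choose a regular $r\in[1+\theta,3]$ with $\mathcal A_r(X)=\mathcal A_{1+\theta}(X)$. Since $M'\subset X^{\oplus(1+\omega)}$, we have $T\subset\mathcal A_r(X)$. Take
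$$U=\tfrac{\tau'}2\,d_{M'} .$$
On $X^{\oplus r}$ we have $d_{M'}\le5\le\tau'/2$, so Lemma 2.1 gives the required strict convexity.

First, $T$ is a union of classes. If $\sigma'\in T$, then evaluating at a point of $V_{\sigma'}\cap M'$ gives $H(\sigma')\le9$. Hence $d_{M'}(x_{\sigma'})\le18/\tau'$. Any $\sigma$ in the same class has $x_{\sigma'}\in V_\sigma$, and so belongs to $T$ by Proposition 4.3(1).

Now let $x=x_\sigma$ with $\sigma\notin T$. Then $x\notin M'$, so $U$ is $C^1$ near $x$, with gradient $\frac{\tau'}2\nu$ for a unit vector $\nu$. Suppose that all the $\lambda_q$ in (9) are positive.

If $d_X(x)<r$, then $\sum\lambda_q=1$, and (9) gives $\tau'/2\le2r\le6$. This is false.

If $d_X(x)=r$, then Lemma 2.2(1) gives $d_{M'}(x)\ge\delta+\theta-\omega$, whereas $d_{M'}(q)\le\delta+\omega$ for $q\in X$. By (3), applied to $M'$,
$$\langle\nu,x-q\rangle\ge\theta-2\omega-9/\tau'>0\qquad\text{for all }q\in S(x).$$
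The left side of the first equation in (9) then has positive inner product with $\nu$, which is again a contradiction.

Thus every class outside $T$ is an interval with more than one element, and the Collapsing Lemma applies. ∎

## 6 Proof of Main Results

### 6.1 Proof of Theorem A

Rescale so that $\varepsilon=1$, and hence $\tau\ge(2N/\theta)^C$. For $C$ large, the hypotheses of Lemma 2.2 and Propositions 4.3 and 5.2 hold. Let $T$, $\Phi$ and $\varphi$ be as given there, and realize $T$ in $\mathbb R^d$ as a subcomplex of the Delaunay mosaic.

The map $\Phi^{-1}\circ\varphi^{-1}:|T|\to M$ is a homeomorphism. A point in the dual block of a vertex $p$ is within $9/4$ of $p$. Its image under $\varphi^{-1}$ lies in $V_p\cap M'$, and so within $9/8$ of $p$. Finally, $\Phi^{-1}$ moves points by at most $1/8$. This proves part 1.

Let $1+\theta\le r\le\tau-2$. Apply Section 5.1 with $U=0$ and a regular radius in $(\tau-2,\tau)$. Then $H$ is the square of the alpha filtration function, so $\mathcal A_r(X)\setminus\mathcal A_{1+\theta}(X)$ is a union of classes. If all the $\lambda_q$ were positive for one of these classes, then (9) would give $x\in\operatorname{Conv}S(x)$, contrary to Lemma 2.2(2). The Collapsing Lemma and Proposition 5.2 now give
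$$\mathcal A_r(X)\searrow\mathcal A_{1+\theta}(X)\searrow T.\qquad∎$$

### 6.2 Proof of Theorem B

We reduce first the scale and then the sample, after which Theorem A applies. The first reduction uses the following observation.

**Lemma 6.1.** *Let $K$ be a complex on $X$ that contains $\check C_{r_0}(X)$. Suppose that each ball $B$ which is the smallest enclosing ball of a simplex of $K\setminus\check C_{r_0}(X)$ has a point $q\in X$ in its interior, such that $\sigma+q\in K$ for all $\sigma\in K$ with smallest enclosing ball $B$. Then $K\searrow\check C_{r_0}(X)$.*

*Proof.* Group the simplices by their smallest enclosing balls, and let $H$ be the radius. Smallest enclosing balls are unique, and they do not change when an interior point is added or removed. So the Collapsing Lemma applies. ∎

Put $r_0=(1+\theta)\varepsilon$. By taking $C$ large we may assume $\varepsilon<\theta\tau/8$.

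*Reducing the scale.* Let $r_0\le r\le\tau-2\varepsilon$, and let $B(x,\rho)$ be the smallest enclosing ball of a simplex, with $r_0<\rho\le r$. Its centre lies in the convex hull of the vertices on its boundary. If its interior missed $X$, we would have $d_X(x)=\rho$ and $x\in\operatorname{Conv}S(x)$, contrary to Lemma 2.2(2). Lemma 6.1 therefore gives $\check C_r(X)\searrow\check C_{r_0}(X)$.

*Reducing the sample.* Let $Y$ be a maximal $\theta\varepsilon/4$-separated subset of $X$. Then $M^{\oplus\delta}\subset Y^{\oplus(1+\theta/4)\varepsilon}$. We claim that $\check C_{r_0}(Z)\searrow\check C_{r_0}(Z-p)$ whenever $Y\subset Z\subset X$ and $p\in Z\setminus Y$.

For $p\in\sigma\in\check C_{r_0}(Z)$, minimize $|x-p|^2+\frac\tau2d_M(x)$ over $\bigcap_{q\in\sigma}B(q,r_0)$. By Lemma 2.1 this function is strictly convex on $B(p,r_0)$, so the minimizer $x$ is unique. Group the simplices containing $p$ by their minimizers, and let $H$ be the minimum. Condition 1 of the Collapsing Lemma holds.

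We have $d_M(x)\le\delta+r_0^2/\tau$. Otherwise, with $\nu=\nabla d_M(x)$, inequality (3) would give $\langle\nu,x-q\rangle>0$ for all $q\in\sigma$. A small step in the direction $-\nu$ would then decrease $d_M$ and all the distances $|x-q|$, contradicting minimality. It follows that
$$d_Y(x)\le(1+\theta/4)\varepsilon+r_0^2/\tau<r_0 .$$
Choose $q\in Y$, depending only on $x$, with $|x-q|<r_0$. The constraint belonging to $q$ holds strictly at $x$. By convexity, adding or removing it does not change the minimizer. This verifies condition 2 and proves the claim. Hence $\check C_{r_0}(X)\searrow\check C_{r_0}(Y)$.

*Passing to an alpha complex.* Choose $r_1>r_0$ so close to $r_0$ that $r_1\le3\varepsilon$ and no subset of $Y$ has enclosing radius in $(r_0,2r_1-r_0]$. Let $0<\eta<\min(r_1-r_0,\theta\varepsilon/16)$. Move each point of $Y$ by at most $\eta$ to obtain a set $Y'$ satisfying the hypothesis of Theorem 2.4. Enclosing radii change by at most $\eta$, so $\check C_{r_0}(Y)\cong\check C_{r_1}(Y')$.

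The set $Y'$ is an $(\varepsilon',\delta+\eta)$-sample with $\varepsilon'=(1+\theta/2)\varepsilon$. It is $\theta\varepsilon/8$-separated, so it has at most $(C/\theta)^d$ points in any ball of radius $\varepsilon'$. Also $(1+\theta/4)\varepsilon'\le r_1\le\tau-2\varepsilon'$. If the exponent in Theorem B is large enough, Theorem A applies to $Y'$ with $\theta/4$ in place of $\theta$. Therefore
$$\check C_r(X)\searrow\check C_{r_0}(X)\searrow\check C_{r_0}(Y)\cong\check C_{r_1}(Y')\searrow\mathcal A_{r_1}(Y')\searrow T,$$
and $T$ does not depend on $r$. ∎

## 7 Consequences for Manifold Reconstruction

We apply the main results in two common settings: data given only by approximate distances, and data drawn at random.

### 7.1 Vietoris–Rips Complexes

*Proof of Corollary C.* By Nash's theorem, we may assume that $M$ is isometrically embedded in some $\mathbb R^d$, with reach at least $\tau>0$. Choose $r_*\le\tau/156$ so small that:

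* Theorem B applies with $\theta=1$ whenever $\varepsilon\le r_*/5$;
* for $r\le r_*$, points of $M$ at Euclidean distance at most $1.78r$ are at Riemannian distance at most $1.8r$.

Since $d_{GH}(Z,M)<\eta$, there is a map $Z\to M$ that changes distances by less than $2\eta$, and whose image comes within distance less than $2\eta$ of every point. After a small perturbation the map is injective. We identify $Z$ with its image $X$, which is a $(2\eta,0)$-sample.

Let $10\eta\le r\le r_*$ and $K=\mathrm{VR}_r(Z)$. Every edge of $K$ has Euclidean length at most $2.2r$, and every pair at Euclidean distance at most $1.78r$ is an edge. In particular $\check C_{4\eta}(X)\subset K$.

Let $B(x,\rho)$ be the smallest enclosing ball of some $\sigma\in K$, with $\rho>4\eta$. Jung's theorem gives $\rho\le2.2r/\sqrt2<1.56r$. The centre $x$ is a convex combination of the vertices of $\sigma$. Averaging (3) over them gives $d_M(x)\le\rho^2/\tau\le\rho/100$. So there is $q\in X$ with
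$$|q-x|\le2\eta+\rho/100<\rho .$$
This point is within $1.01\rho+2\eta<1.78r$ of every point of $B(x,\rho)$. Since $K$ is a flag complex, Lemma 6.1 gives $K\searrow\check C_{4\eta}(X)$. Theorem B completes the proof. ∎

### 7.2 Random Samples

**Corollary 7.1.** *Let $X_j$ consist of $j$ independent points drawn from a density on $M$ that is bounded between positive constants, and let $\varepsilon_j=\max_{x\in M}d_{X_j}(x)$. There is $\gamma=\gamma(d)>0$ such that, with probability tending to $1$, the complexes $\mathcal A_r(X_j)$ with $(1+j^{-\gamma})\varepsilon_j\le r\le\tau-2\varepsilon_j$ all collapse onto one triangulation of $M$.*

*Proof.* By (1), a sphere of radius less than $\tau$ is tangent to $M$ in at most one point, so it meets $M$ in a null set. If general position fails, then some point of $X_j$ lies on the smallest circumsphere of other, affinely independent points, and this sphere has radius less than $\tau$. So general position holds almost surely.

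Chernoff's bound and a union bound over a net show that, with probability tending to $1$, we have $\varepsilon_j=O((\log j/j)^{1/m})$ and $N=O(\log j)$. Theorem A then applies for large $j$, with $\theta=j^{-\gamma}$ and $\gamma=1/(2dC)$. ∎

## 8 Future Directions

We do not know whether the bound on $N$ can be removed from Theorem A. Thinning the sample, as in Theorem B, does not help, because the Delaunay complex of a subset need not be a subcomplex. We also do not know whether the constants can be made to depend on $m$ alone.

Our collapses use the manifold $M$. It would be useful to compute them from $X$, for example by starting from an estimate of $M$ and using an algorithmic local lemma. Finally, the triangulation $T$ may contain slivers, and we do not claim that the nearest-point projection $|T|\to M$ is injective. Whether the Delaunay triangulation of a dense net always contains a triangulation with that stronger property is not decided here.

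## Appendix A. Nice Triangulations

Here we prove Theorem D. The diagram is now ours to choose, so Theorem 3.1 is not needed. We keep $M$ fixed and perturb a lattice diagram, in the spirit of [Whi57, CDEFT00].

Let $\Lambda\subset\mathbb R^d$ be a lattice of covering radius $1$ whose Delaunay subdivision is simplicial, such as a multiple of $A_d^*$. For weights $w_p\in[0,w_*]$, put
$$V_p=\{x:|x-p|^2-w_p\le|x-q|^2-w_q\text{ for all }q\in\Lambda\}.$$
Fix $w_*=w_*(d)>0$ so small that all these diagrams have the same facet normals and combinatorics as the unweighted one, and $V_p\subset B(p,3/2)$. Up to translation, the possible cells form a compact family of simple polytopes.

### A.1 A Uniform Slicing Lemma

**Lemma A.1.** *For each $s>0$ there is $A=A(d,s)$ with the following property. If $P$ is one of these cells and $M$ is $s$-clear of $P$, then:*

1. *for each face $G$ that meets $M$, the set $G\cap M$ is $A$-bi-Lipschitz to a unit ball;*
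2. *$d_{P\cap M}(y)\le A\,d_M(y)$ for all $y\in P$ with $d_M(y)\le s$.*

*Proof.* We return to the proof of Lemma 4.1. The matrix of (7) depends continuously on the polytope, the coordinate frame, the point of $P$, and the slope $Df_t(u)$. On $E$, the slope has norm at most $1$, and the tangent flat is at distance at least $s$ from $\Sigma$. The data satisfying these closed conditions form a compact set, on which the matrix has full row rank. Its least singular value is therefore bounded below in terms of $d$ and $s$.

By (2), the coefficients and right-hand side of (7) are uniformly bounded and uniformly Lipschitz in $u$. Hence $\xi$ is uniformly Lipschitz on balls of uniform radius about the points of $E$. By Gronwall's inequality and the boundedness of $P$, the homeomorphism $P\cap\Pi\to P\cap M$ is uniformly bi-Lipschitz.

By the same compactness, the non-empty transverse sections $G\cap\Pi$ of positive dimension have relative inradius bounded below. They are thus uniformly bi-Lipschitz to balls, which proves part 1.

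For the family $f+tb_0$, the right-hand side of (7) is $O(|b_0|)$, and hence so is $\xi$. Since $|b_0|\le2d_M(y)$, part 2 follows. ∎

### A.2 Proof of Theorem D

Rescale so that $\rho=7$. As the original $\rho$ is small, we may assume that $\tau$ exceeds any prescribed constant depending on $d$.

*Choosing the weights.* Let $\sigma$ be a Delaunay $(m+1)$-simplex of $\Lambda$ with a vertex within distance $3$ of a point $a_\sigma\in M$. By a dimension count, the direction space of $\sigma$ contains a unit vector $\nu_\sigma$ that is normal to $M$ at $a_\sigma$. Write $\nu_\sigma=\sum_{q\in\sigma}c_qq$ with $\sum c_q=0$. Since $\sigma$ has diameter at most $2$, we have $\sum|c_q|\ge1/2$. Every $x\in V_\sigma$ satisfies
$$2\langle\nu_\sigma,x\rangle=\sum_{q\in\sigma}c_q(|q|^2-w_q).$$

Choose the weights independently and uniformly from $[0,w_*]$. The event that $|\langle\nu_\sigma,x-a_\sigma\rangle|\le5s$ on $V_\sigma$ has probability at most $Cs$, and it shares a weight with at most $C$ other such events. For a small constant $s=s(d)\le1/8$, the local lemma provides weights that avoid all of them.

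Suppose some $y\in M$ were within $4s$ of $V_\sigma$. Then $|y-a_\sigma|\le5$, and (1) gives $|\langle\nu_\sigma,y-a_\sigma\rangle|\le s$ for large $\tau$. This contradicts the choice of weights. For the remaining $(m+1)$-simplices, $V_\sigma$ is at distance greater than $3/2$ from $M$. So every face of dimension less than $n$ is at distance greater than $4s$ from $M$. For large $\tau$ it follows that $M$ is $s$-clear of every cell.

*The cover.* Let $T$ and $\varphi$ be given by Lemma 4.2, where we take for the $e_\sigma$ the bi-Lipschitz maps of Lemma A.1. Put $h=\varphi^{-1}$ and $C_v=V_v\cap M$. The nerve of $\{C_v\}$ is $T$.

Property 1 holds because a simplex is covered by the dual blocks of its vertices. The image of the closed star of $v$ is therefore covered by cells that meet $C_v$. All cells have diameter at most $3$, and $h(v)\in C_v$, so this image lies in $B(h(v),6)$. This is property 2.

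For property 3, realize $T$ in the standard simplex on its vertex set. We claim that $\varphi$ is $C$-Lipschitz on each cell $V_\sigma\cap M$, and we argue by induction on the dimension of the cell. We use the fact that a continuous map on a geodesic space, which is $\lambda$-Lipschitz on each member of a finite closed cover, is $\lambda$-Lipschitz. By this fact and the inductive hypothesis, $\varphi\circ e_\sigma$ is $C$-Lipschitz on the unit sphere. (For the $0$-sphere this follows from boundedness.) Formula (8) then makes it $C$-Lipschitz on the ball, and composing with $e_\sigma^{-1}$ proves the claim. The same fact shows that $\varphi$ is $C$-Lipschitz for the geodesic distance on $M$.

Now let $x\in M$ be within distance $\eta\le s$ of $\operatorname{Conv}C_v\subset V_v$. By Lemma A.1(2), $x$ is within $(A+1)\eta$ of some $x'\in C_v$. For small $\eta$, the geodesic distance between $x$ and $x'$ is at most $2(A+1)\eta$, by (2). Since $\varphi(x')$ lies in the dual block of $v$, its $v$-coordinate is at least $1/(m+1)$. If $\eta=\eta(d)$ is small enough, the $v$-coordinate of $\varphi(x)$ is therefore positive, so $\varphi(x)$ lies in the open star of $v$. This proves property 3 with $\eta_0=\eta/7$. ∎
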